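\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{An elementary proof of almost automorphy for linearly stable minimal
sets of $C^1$ strongly monotone skew-product semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Yao that a
linearly stable minimal set of a $C^1$ strongly monotone skew-product semiflow
is an almost 1-1 extension of a finite distal cover of the base, and so is
almost automorphic if the base is almost periodic. The proof uses neither
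exponential separation nor the structure theory of minimal flows. It also shows
that the flow extension assumed in that theorem always exists, which answers a
question of Wang and Yao.
\vskip 2mm

\textbf{Keywords}: Almost automorphy; Monotone skew-product semiflow; Linear
stability; Flow extension; $C^1$-smoothness.
\end{abstract}

\section{Introduction}

Almost automorphy is a weakening of almost periodicity that goes back to
Bochner (see \cite{B62}). Veech \cite{V65} found its dynamical meaning: the
almost automorphic minimal flows are the almost 1-1 extensions of the almost
periodic ones. The notion cannot be avoided in almost periodically forced
differential equations. Even a scalar linear equation may have an almost
automorphic solution which is not almost periodic (Johnson \cite{J81}).

Strongly monotone systems show how this comes about. In the autonomous case, a
generic precompact orbit tends to the set of equilibria (Hirsch \cite{H88}).
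Under periodic forcing, cycles take the place of equilibria. This is due to
Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92} for $C^{1,\alpha}$ maps, and to
Tere\v{s}\v{c}\'ak \cite{T} and Wang and Yao \cite{WY20} for $C^1$ maps. Under
almost periodic forcing, Shen and Yi \cite[Part II, Theorem 4.5]{SY98} proved
for $C^{1,\alpha}$ systems that every linearly stable minimal set $K$ with a
flow extension is almost automorphic. Wang and Yao \cite[Theorem 3.1]{WY21}
lowered the regularity to $C^1$.

Both proofs of almost automorphy rest on exponential separation (see
\cite{PT93}). Shen and Yi combine it with invariant manifold constructions.
Wang and Yao apply it to an averaged cocycle over pairs of points of $K$,
compare the growth along nearby principal bundles, and derive two estimates for
unordered pairs, one for each direction of time. In both papers the proximal
relation of $K$ is then shown to be transitive and is identified with the order
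relation, with the help of general theorems on minimal flows.

The purpose of this paper is to prove the $C^1$ theorem without these tools.
The argument has three steps.
\begin{enumerate}
\item By Baire's theorem, some point of $K$ is ordered with no other point of
$K$ (Proposition \ref{point}).
\item A solution of the linearized system that never enters the interior of the
cone or its negative cannot stay away from zero (Proposition \ref{linear}).
This concerns a single forward orbit, and is proved by squeezing the solution
between multiples of a positive one. After rescaling, it shows that unordered
pairs were a fixed distance apart in the remote past (Proposition \ref{past}).
\item Consequently there is a largest number $N$ of pairwise unordered points
in a fiber. Together with the first step, the maximality of $N$ forces every
fiber to split into $N$ chains, no two of which contain comparable points
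(Proposition \ref{count}).
\end{enumerate}
Collapsing each chain to a point gives the theorem. Backward uniqueness on $K$
is never used in these steps, and it comes out as a conclusion.

Several ideas are borrowed. The quotient by the order relation and the role of
negative distality come from \cite{SY98}, and Proposition \ref{past} is a
uniform version of \cite[Proposition 3.4]{WY21}. Proposition \ref{point} and its
use are modeled on \cite[Part II, Theorem 3.2 and Corollary 3.3]{SY98}.
Measuring one solution against a positive one is classical in the theory of
positive operators \cite{Bi57,K64}. Counting mutually distal points in a fiber
is a familiar device in topological dynamics (see, e.g., \cite{BK13}).

Section \ref{s2} fixes the notation and contains the two preliminary
propositions. Section \ref{s3} contains the statement and the proof of the
theorem.

\section{Notations and Preliminary Results}\label{s2}

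Let $(Y,\RR)$, $(y,t)\mapsto y\cdot t$, be a continuous flow on a compact
metric space $(Y,d_Y)$. It is \emph{minimal} if all orbits are dense, in which
case all $\alpha$- and $\omega$-limit sets equal $Y$. It is \emph{distal} if
$\inf_{t\in\RR}d_Y(y\cdot t,y'\cdot t)>0$ whenever $y\ne y'$. A minimal flow is
\emph{almost periodic} if the maps $y\mapsto y\cdot t$, $t\in\RR$, are
equicontinuous; this is the usual equivalent form of the definition by double
limits (see \cite{B62} and \cite[Part I]{SY98}). A minimal flow is \emph{almost
automorphic} if it has a point $y_0$ such that $y_0\cdot t_n\to y$ implies
$y\cdot(-t_n)\to y_0$, for every net $\{t_n\}$ in $\RR$. A \emph{homomorphism}
of flows is a continuous map commuting with them. It is an \emph{$N$-1
extension} if every point has exactly $N$ preimages, and an \emph{almost 1-1
extension} if the points with exactly one preimage form a residual set.

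A \emph{strongly ordered Banach space} $(X,C)$ is a Banach space $X$ with a
closed convex cone $C$ such that $C\cap(-C)=\{0\}$ and $\Int C\neq\emptyset$.
The cone need not be normal. We write $v\ge w$, $v>w$, $v\gg w$ when $v-w$ lies
in $C$, $C\setminus\{0\}$, $\Int C$, respectively. An operator
$A\in\mathcal L(X)$ is \emph{strongly positive} if $v>0$ implies $Av\gg0$.

Consider a continuous skew-product semiflow
\[
\Pi_t(x,y)=(u(x,y,t),\,y\cdot t),\qquad (x,y)\in X\times Y,\ t\ge0 .
\]
It is \emph{of class $C^1$ in $x$} if, for each $t>0$, the derivative
$u_x(\cdot,t):X\times Y\to\mathcal L(X)$ exists and is continuous
(equivalently, continuous on compact sets). It is \emph{strongly monotone} if
all these derivatives are strongly positive. We assume both properties from now
on. For points $a=(x_1,y)$ and $b=(x_2,y)$ of a common fiber, we put
$a-b=x_1-x_2$, and we order $a,b$ as $x_1,x_2$ are ordered. For $t>0$,
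\begin{equation}\label{mean}
\Pi_ta-\Pi_tb=\int_0^1u_x(sx_1+(1-s)x_2,y,t)(a-b)\,ds .
\end{equation}
If $a>b$, the integrand ranges over a compact subset of $\Int C$. Hence
\begin{equation}\label{mono}
a>b\quad\Longrightarrow\quad \Pi_ta\gg\Pi_tb\quad\text{for all }t>0 .
\end{equation}

A \emph{minimal set} is a nonempty compact positively invariant set
$K\subset X\times Y$ having no proper subset of the same kind. Let $p:K\to Y$
be the projection, and let $K_y=p^{-1}(y)$. Minimality gives $\Pi_tK=K$, so a
full orbit in $K$ passes through each $a\in K$. We fix one and denote it by
$a\cdot t$, $t\in\RR$. Thus $a\cdot0=a$ and $\Pi_t(a\cdot s)=a\cdot(s+t)$ for
$s\in\RR$, $t\ge0$. Its $\alpha$- and $\omega$-limit sets are nonempty, compact
and positively invariant, so both equal $K$. We say that $K$ \emph{admits a
flow extension} if $\Pi|_K$ extends to a continuous flow, and that $K$ is
\emph{linearly stable} if
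\[
\limsup_{t\to+\infty}\frac{\ln\|u_x(a,t)\|}{t}\le0\qquad\text{for every }a\in K.
\]

Two points $a,b$ of a common fiber $K_y$ are \emph{ordered}, written $a\sim b$,
if $a\le b$ or $a\ge b$, and are \emph{unordered} otherwise. Both terms always
refer to points of a common fiber. Let $O(K)$ and $U(K)$ be the sets of ordered
and of unordered pairs. The set $O(K)$ is closed and positively invariant. In
particular, an unordered pair was unordered at all earlier times.

\begin{prop}\label{point}
Every minimal set $K$ contains a point $z_0$ that is ordered with no other
point of $K$.
\end{prop}

\begin{proof}
Let $M$ be the set of points of $K$ that are maximal in their fiber $K_y$. It
is nonempty, by Zorn's lemma and the compactness of the fibers. By
\eqref{mono}, it contains the backward orbit of each of its points, so it is
dense. Its complement is the union of the closed sets
\[
\{a\in K:\ b\ge a\text{ and }\|b-a\|\ge1/j\text{ for some }b\in K\},\qquad
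j=1,2,\dots
\]
Thus $M$ is a dense $G_\delta$ in $K$. So is the set of points that are minimal
in their fiber. By Baire's theorem, the two sets have a common point $z_0$.
\end{proof}

We close this section with the linear statement that takes the place of
exponential separation.

\begin{prop}\label{linear}
Let $\mathcal A\subset\mathcal L(X)$ be a norm compact set of compact, strongly
positive operators, and let $A_0,A_1,\ldots\in\mathcal A$ satisfy
$\limsup_{n}\frac1n\ln\|A_{n-1}\cdots A_0\|\le0$. If $w_{n+1}=A_nw_n$ and
$w_n\notin\pm\Int C$ for all $n\ge0$, then $\inf_n\|w_n\|=0$.
\end{prop}

\begin{proof}
Suppose that $\|w_n\|\ge c>0$ for all $n$. Take $v_0\gg0$, put
$v_{n+1}=A_nv_n\gg0$, and let
\[
s_n=\min\{s\ge0:\ -sv_n\le w_n\le sv_n\},\qquad r_n=s_n\|v_n\|+\|w_n\| .
\]
Then $0<s_{n+1}\le s_n$, and $r_{n+1}\le Lr_n$, where $L>1$ bounds the norms in
$\mathcal A$. Let $G=\{n:r_{n+1}\ge r_n/L\}$, and let $g_n$ be the number of
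elements of $G$ less than $n$. Since $c\le r_n\le L^{g_n-(n-g_n)}r_0$, we have
$\liminf_n g_n/n\ge1/2$. We \emph{claim} that
\begin{equation}\label{claim}
\liminf_{n\to\infty,\ n\in G}s_n\|v_{n+1}\|>0
\qquad\text{and}\qquad
\limsup_{n\to\infty,\ n\in G}\frac{s_{n+2}}{s_n}<1 .
\end{equation}

It is enough to show that every increasing sequence in $G$ has a subsequence
along which both inequalities hold. The vectors $s_nv_{n+1}/r_n$ and
$w_{n+1}/r_n$ lie in the totally bounded set
$\{Ax:A\in\mathcal A,\ \|x\|\le1\}$. So, along a subsequence,
\[
s_nv_{n+1}/r_n\to v,\qquad w_{n+1}/r_n\to w,\qquad A_{n+1}\to A\in\mathcal A .
\]
Here $-v\le w\le v$, and $\|v\|+\|w\|\ge1/L$ because $s_n\ge s_{n+1}$ and
$n\in G$. Hence $v>0$. As $r_n\ge c$, this gives the first inequality. Next,
$Av\gg0$, whereas $Aw=\lim w_{n+2}/r_n\notin\pm\Int C$. Therefore $w\ne\pm v$,
and strong positivity gives $Av\pm Aw\gg0$. Choose $\theta\in(0,1)$ with
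$\theta Av\pm Aw\gg0$. For large $n$ in the subsequence we then have
$\theta s_nv_{n+2}\pm w_{n+2}\gg0$, so $s_{n+2}\le\theta s_n$. This proves
\eqref{claim}.

By the second inequality in \eqref{claim}, there is $\gamma\in(0,1)$ such that
\[
s_{n+1}^2\le s_ns_{n+1}=s_0s_1\prod_{k=0}^{n-1}\frac{s_{k+2}}{s_k}
\le\text{const}\cdot\gamma^{g_n}.
\]
So $s_n$ decays exponentially, while $\|v_n\|$ grows at most subexponentially.
Hence $s_n\|v_{n+1}\|\to0$, contrary to the first inequality in \eqref{claim}.
\end{proof}

\section{Main Results and Proofs}\label{s3}

Throughout this section we assume the following.
\vskip 2mm

\noindent\textbf{(H1)} The base $(Y,\RR)$ is a distal minimal flow, and the
Banach space $(X,C)$ is strongly ordered.
\vskip 1mm

\noindent\textbf{(H2)} The skew-product semiflow $\Pi$ is of class $C^1$ in $x$
and strongly monotone.
\vskip 1mm

\noindent\textbf{(H3)} $K$ is a minimal set of $\Pi$.

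\begin{thm}\label{main}
In addition to \textnormal{(H1)--(H3)}, suppose that

\textnormal{(i)} for some $\tau>0$, all the operators $u_x(a,\tau)$, $a\in K$,
are compact;

\textnormal{(ii)} $K$ is linearly stable.

\noindent Then $K$ admits a flow extension, and the projection $p:K\to Y$
factors into flow homomorphisms
\[
(K,\RR)\xrightarrow{\ p^*\ }(\tilde Y,\RR)\xrightarrow{\ \tilde p\ }(Y,\RR),
\]
where $(\tilde Y,\RR)$ is minimal and distal, $p^*$ is an almost 1-1 extension,
and $\tilde p$ is an $N$-1 extension for some integer $N\ge1$. If the base is
almost periodic, $(K,\RR)$ is almost automorphic.
\end{thm}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 3.1]{WY21}, where the flow extension
is a hypothesis and compactness in (i) is also required on all segments joining
two points of a fiber of $K$. The last remark of \cite{WY21} credits Novo,
Obaya and Sanz \cite{NOS13} with the existence of the flow extension for
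$C^{1,\alpha}$ systems, and asks whether $C^1$ is enough. By Theorem
\ref{main}, it is.
\end{rmk}

We prepare the proof with two propositions. In both, $K$ is as in the theorem.

\begin{prop}\label{past}
There is $\delta>0$ such that every pair $(a,b)\in U(K)$ satisfies
$\liminf_{t\to-\infty}\|a\cdot t-b\cdot t\|\ge\delta$.
\end{prop}

\begin{proof}
Rescale time so that $\tau=1$. We \emph{claim} that some integer $m\ge1$ has
the following property: \emph{if $a,b\in K$ lie in a common fiber,
$\|a-b\|<1/m$, and $a\cdot m,\ b\cdot m$ are unordered, then}
\begin{equation}\label{half}
\|a\cdot k-b\cdot k\|\le\tfrac12\|a-b\|\qquad\text{\emph{for some} }
k\in\{1,\dots,m\}.
\end{equation}

Otherwise, choose a counterexample $(a_m,b_m)$ for each $m$. The vectors
\[
w^m_k=\frac{a_m\cdot k-b_m\cdot k}{\|a_m-b_m\|}
\]
satisfy $w_k^m\notin\pm C$ and $\|w^m_k\|>1/2$ for $0\le k\le m$. Along a
subsequence, $a_m$ and $b_m$ tend to a common point $z\in K$. Put
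$A_k=u_x(z\cdot k,1)$. By \eqref{mean} and the continuity of $u_x$, for each
fixed $k$,
\[
w^m_{k+1}=A_kw^m_k+o(\|w^m_k\|)\qquad\text{as }m\to\infty .
\]
Since $A_0$ is compact and $\|w_0^m\|=1$, the vectors $w^m_1$ converge along a
further subsequence. By induction $w^m_k\to w_k$ for every $k\ge1$, where
\[
w_{k+1}=A_kw_k,\qquad w_k\notin\pm\Int C,\qquad \|w_k\|\ge1/2 .
\]
As $A_k\cdots A_1=u_x(z\cdot1,k)$ and $K$ is linearly stable, this contradicts
Proposition \ref{linear} with $\mathcal A=\{u_x(a,1):a\in K\}$. The claim
follows.

Let $\delta=1/m$ and $(a,b)\in U(K)$. This pair is unordered at all times
$t\le0$, so $h(t)=\|a\cdot t-b\cdot t\|$ has a positive minimum $\mu$ on
$[-m,0]$. Take $j\ge1$ with $2^{-j}\delta<\mu$, and suppose that $h(t)<\delta$
for some $t\le-jm$. Starting at time $t$, apply \eqref{half} repeatedly until
the time lies in $(-m,0]$. This takes at least $j$ steps, and each step at
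least halves $h$. Hence $\mu\le2^{-j}\delta$, a contradiction. So
$h(t)\ge\delta$ for all $t\le-jm$.
\end{proof}

\begin{prop}\label{count}
\textnormal{(a)} $O(K)$ is an equivalence relation, and all the fibers $K_y$
consist of the same finite number $N\ge1$ of classes.

\textnormal{(b)} $U(K)$ is compact and positively invariant.
\end{prop}

\begin{proof}
Call two points $c,c'$ of a common fiber of $K$ \emph{separated} if
$\|c\cdot t-c'\cdot t\|\ge\delta$ for all $t\ge0$. The separated pairs form a
compact, positively invariant set. We make two observations.
\vskip 1mm

(A) \emph{If $a_0\sim a_1\sim\dots\sim a_k$, then $a_0$ and $a_k$ are not
separated.} Take $t_n\to+\infty$ with $a_0\cdot t_n\to z_0$, where $z_0$ is the
point of Proposition \ref{point}. Every cluster point of $a_1\cdot t_n$ is
ordered with $z_0$, so $a_1\cdot t_n\to z_0$. Repeating this, we get
$a_k\cdot t_n\to z_0$.
\vskip 1mm

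(B) \emph{If some fiber contains $k$ pairwise unordered points $a_1,\dots,a_k$,
then every fiber $K_y$ contains $k$ pairwise separated points.} Take
$t_n\to-\infty$ such that $p(a_1)\cdot t_n\to y$ and each $a_i\cdot t_n$
converges, say to $c_i\in K_y$. For $i\ne j$ and $t\ge0$, Proposition
\ref{past} gives
\[
\|c_i\cdot t-c_j\cdot t\|=\lim_n\|a_i\cdot(t_n+t)-a_j\cdot(t_n+t)\|\ge\delta .
\]

By (B) and the compactness of $K$, there is a largest integer $N\ge1$ such that
some fiber contains $N$ pairwise unordered points. Fix any $y\in Y$. By (B) we
can choose pairwise separated points $c_1,\dots,c_N\in K_y$. Put
$Q_i=\{a\in K_y:a\sim c_i\}$. Then:
\begin{itemize}
\item If $a\in Q_i$, $b\in Q_j$ and $i\ne j$, then $a,b$ are unordered.
Otherwise $c_i\sim a\sim b\sim c_j$, contrary to (A). In particular, the $Q_i$
are disjoint and the $c_i$ are pairwise unordered.
\item The $Q_i$ cover $K_y$. A point outside them, together with
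$c_1,\dots,c_N$, would give $N+1$ pairwise unordered points.
\item Any two points of $Q_i$ are ordered. Otherwise they, together with the
$c_j$ for $j\ne i$, would give $N+1$ pairwise unordered points.
\end{itemize}
This proves (a), the classes in $K_y$ being $Q_1,\dots,Q_N$. Together with (A),
it also shows that
\[
U(K)=\{(a,b):\ a\sim c\text{ and }b\sim c'\text{ for some separated pair }
(c,c')\}.
\]
Both $O(K)$ and the set of separated pairs are compact and positively
invariant, so (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Two distinct points of $K$ lie in different fibers, or are strictly ordered, or
are unordered. Each of these conditions persists for $t>0$, by \eqref{mono} and
Proposition \ref{count}(b). Hence every $\Pi_t|_K$ is injective, and so is a
homeomorphism of $K$. The formula $a\cdot t=\Pi_{t+n}((\Pi_n|_K)^{-1}a)$, for
$n\ge0$ and $t>-n$, now gives a continuous flow extension.

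The sets $O(K)$ and $U(K)$ are positively invariant, and they partition the
pairs lying in a common fiber. So both are invariant under the flow. Thus
$O(K)$ is a closed invariant equivalence relation, and $\tilde Y=K/O(K)$ is a
compact metrizable space with an induced minimal flow. Let $p^*:K\to\tilde Y$
be the quotient map, and define $\tilde p$ by $p=\tilde p\circ p^*$. By
Proposition \ref{count}(a), $\tilde p$ is an $N$-1 extension. The set
\[
D=\{(\xi,\zeta)\in\tilde Y\times\tilde Y:\ \xi\ne\zeta,\
\tilde p(\xi)=\tilde p(\zeta)\}=(p^*\times p^*)(U(K))
\]
is compact, invariant and disjoint from the diagonal. Since $Y$ is distal, it
follows that $\tilde Y$ is distal.

For each $j\ge1$, the points of $\tilde Y$ whose $p^*$-preimage has diameter at
least $1/j$ form a closed set. So the points with a single preimage form a
$G_\delta$. This set contains the dense orbit of $p^*(z_0)$, where $z_0$ is the
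point of Proposition \ref{point}. Hence $p^*$ is an almost 1-1 extension.

Finally, let $Y$ be almost periodic. Fix a metric $\rho$ on $\tilde Y$, and let
$\epsilon>0$ be any number so small that $\rho>\epsilon$ on $D$. The compact
set of pairs with $\rho(\xi,\zeta)=\epsilon$ misses both $D$ and the diagonal.
Hence there is $\eta>0$ such that
\[
\rho(\xi,\zeta)=\epsilon\quad\Longrightarrow\quad
d_Y(\tilde p(\xi),\tilde p(\zeta))\ge\eta .
\]
If $\xi$ and $\zeta$ are close enough, then $\rho(\xi,\zeta)<\epsilon$ and, by
equicontinuity on $Y$,
$d_Y(\tilde p(\xi\cdot t),\tilde p(\zeta\cdot t))<\eta$ for all $t\in\RR$. The
continuous function $t\mapsto\rho(\xi\cdot t,\zeta\cdot t)$ then omits the
value $\epsilon$, so it stays below $\epsilon$. Thus the flow on $\tilde Y$ is
equicontinuous. If now $z_0\cdot t_n\to z$ along a net, equicontinuity gives
$p^*(z\cdot(-t_n))\to p^*(z_0)$. As $z_0$ is the only preimage of $p^*(z_0)$
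and $K$ is compact, $z\cdot(-t_n)\to z_0$. Therefore $(K,\RR)$ is almost
automorphic.
\end{proof}

We conclude with two remarks.

\begin{rmk}
The last paragraph of the proof re-proves the needed cases of the lifting
theorem of Sacker and Sell \cite{SS77} and of Veech's structure theorem
\cite{V65}, both of which are quoted in \cite{WY21}. The other results quoted
there are not used here. They are the coincidence of the one-sided and
two-sided proximal relations, the uniform growth bound for $u_x$ on $K$, the
existence of unordered fibers, and exponential separation
\cite[Propositions 2.1 and 2.3--2.5]{WY21}.
\end{rmk}

\begin{rmk}
In \cite{SY98,WY21}, the equality of $O(K)$ with the proximal relation of $K$
is a step toward the theorem. Here it is a by-product. Ordered points are
proximal by the proof of (A), and all other pairs are distal because $\tilde Y$
is. Note also that the distality of $Y$ was used only to obtain that of
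$\tilde Y$. The remaining conclusions of Theorem \ref{main} hold over any
minimal base.
\end{rmk}

\end{document}
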